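\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[linesnumbered,vlined,boxed]{algorithm2e}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ai}{\mathbb{A}}
\newcommand{\Bi}{\mathbb{B}}
\newcommand{\Ei}{\mathbb{E}}
\newcommand{\Ki}{\mathbb{K}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Qi}{\mathbb{Q}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\AppRoot}{\textup{\texttt{AppRoot}}}
\newcommand{\Chain}{\textup{\texttt{Chain}}}
\newcommand{\Primitive}{\textup{\texttt{Primitive}}}
\newcommand{\Irr}{\textup{\texttt{Irreducible}}}
\newcommand{\True}{\texttt{True}}
\newcommand{\False}{\texttt{False}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
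\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\begin{document}

\title{A short proof of quasi-linear irreducibility testing in $\Ki[[x]][y]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Poteaux and Weimann showed that a square-free Weierstrass polynomial
  $F\in\Ki[[x]][y]$ can be tested for irreducibility in expected time
  quasi-linear in the valuation of its discriminant, when $\Ki$ is
  perfect of characteristic zero or greater than $\deg(F)$. We give a
  short and self-contained proof, with a deterministic algorithm.
  Approximate roots turn $F$ into a quasi-homogeneous triangular set,
  which generates a prime ideal exactly when $F$ is irreducible. No
  Puiseux series, theory of key polynomials or dynamic evaluation is
  needed.
\end{abstract}

\section{Introduction}
Deciding whether a germ of plane curve is irreducible is a basic task
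in the algorithmic study of singularities. Throughout,
$F\in\Ki[[x]][y]$ is a square-free Weierstrass polynomial of degree
$d\ge2$ (so $F$ is monic and $F\equiv y^d \bmod x$), and $\Ki$ is a
field of characteristic $0$ or greater than $d$. The discriminant of
$F$ is then nonzero, and $\delta$ denotes its $x$-adic valuation. Our
aim is a simple proof of the following result.

\begin{thm}\label{thm:main}
  A deterministic algorithm decides whether $F$ is irreducible in
  $\Ki[[x]][y]$ using $\Ot(\delta)$ operations over $\Ki$ and at most
  one univariate irreducibility test over $\Ki$, of degree at most $d$.
\end{thm}

This contains the main theorem of Poteaux and Weimann
\cite[Theorem~1]{PW19}, where $\Ki$ is perfect and the algorithm is Las
Vegas.\footnote{They point out that \cite{HL19} should give a
  deterministic version with exponent $1+o(1)$.} Like theirs, our test
also yields $\delta$, the ramification index and the residual degree
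of an irreducible $F$ (Section \ref{ssec:comments}).

\paragraph{Main ideas.} Earlier tests alternate between computing with
power series and computing in a tower of residue fields, each step
depending on the outcome of the other. We separate the two tasks.

The first stage only divides polynomials and compares weights of
monomials. It produces approximate roots $\psi_0,\ldots,\psi_k$ of $F$
and quasi-homogeneous polynomials $R_0,\ldots,R_k$, where $R_j$ is the
part of lowest weight of $\psi_{j+1}$ expanded in
$x,\psi_0,\ldots,\psi_j$, and $\psi_{k+1}=F$. It runs to the end whether
or not $F$ is irreducible. Indeed, we never need the weight to be a
valuation, or the rings involved to be fields or even reduced. We only
make sure that \emph{no $R_j$ is a proper power}. Lifting idempotents
then shows that $F$ is irreducible if and only if the ideal
$(R_0,\ldots,R_k)$ is prime, and a determinant estimate bounds the
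precision by $2\delta/d$. The second stage forgets $F$ and tests
whether this ideal is prime.

\paragraph{Related results.} The proof in \cite{PW19} starts from the
rational Newton--Puiseux algorithm \cite{Du89}. It transfers the data
of that algorithm to expansions in the minimal polynomials of truncated
Puiseux series, transfers them again to approximate roots, and extends
both steps to products of fields. Truncation bounds, dynamic evaluation
and primitive elements are imported from \cite{PW21}. A second approach
by the same authors \cite{PW22} works over complete discrete valuation
rings, and was extended to henselian fields in \cite{AGNPRW}. It shows
that approximate roots can serve as key polynomials, and relies on the
theory of MacLane and Montes \cite{Ma36,GMN12}: augmented valuations,
higher order Newton polygons, residual polynomial operators and the
associated factorisation theorems. These two papers go well beyond
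Theorem \ref{thm:main}. For that theorem, however, either theory can be
replaced by the direct arguments of Lemma \ref{lem:product},
Proposition \ref{prop:refine} and Theorem \ref{thm:criterion}. Apart
from basic algebra, we quote only the cost of standard polynomial
arithmetic.

Several of our ingredients are known. Testing irreducibility with
approximate roots is Abhyankar's idea \cite{Ab89}, and Proposition
\ref{prop:refine} uses a variant of the Tschirnhausen operator of
Abhyankar and Moh (see \cite{Po03}). Weighted expansions go back to
MacLane \cite{Ma36}, and their graded algebras are central in
\cite{AGNPRW}. The closest relative of Theorem \ref{thm:criterion} is
Teissier's reading of Abhyankar's criterion, over an algebraically
closed field, as an overweight deformation of a prime binomial ideal
\cite{Te14}; see also \cite{Sh10} for a tropical criterion. Our chains
are overweight deformations of ideals which need be neither prime nor
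binomial. Lemma \ref{lem:toric} is Duval's change of variables
\cite{Du89}, and Proposition \ref{prop:prim} uses the power sum
formulas of the rational univariate representation \cite{Ro99}. The
precision $2\delta/d$, the doubling strategy and the bound
$\Oc(\delta/d)$ on residual degrees all appear in \cite{PW19}, where
the bounds are derived from Puiseux series. Our contribution is the
separation into two stages, the short proofs it allows, and the removal
of randomness.

\paragraph{Organisation.} Section \ref{sec:chains} defines chains of
approximate roots and their graded algebras. Section
\ref{sec:criterion} proves the irreducibility criterion. Section
\ref{sec:comp} turns it into an algorithm and proves Theorem
\ref{thm:main}.

\section{Chains of approximate roots}\label{sec:chains}

\subsection{Classical definitions}\label{ssec:defs}
Let $\Li=\Ki((x))$, with valuation $v_x$, and let $\Ai=\Li[y]/(F)$. We
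identify the elements of $\Ai$ with the polynomials of degree less than
$d$. By Gauss's lemma, $F$ is irreducible in $\Ki[[x]][y]$ if and only
if $\Ai$ is a field.

\paragraph{Approximate roots.} For $N$ dividing $d$, the \emph{$N^{th}$
  approximate root} $\AppRoot(F,N)$ is the monic $\psi\in\Li[y]$ of
degree $d/N$ such that $\deg(F-\psi^N)<d-d/N$. Equivalently,
$y^{d/N}\psi(1/y)$ is the $N^{th}$ root with constant term $1$ of
$y^dF(1/y)$ modulo $y^{d/N+1}$. Since $N$ is invertible in $\Ki$, this
shows that $\psi$ exists, is unique and lies in $\Ki[[x]][y]$, and that
its computation commutes with reduction modulo any power of $x$.

\paragraph{Expansions.} Let $\psi_0,\ldots,\psi_k$ and $\psi_{k+1}=F$
be monic polynomials of $\Ki[[x]][y]$ with $\deg\psi_0=1$ and
$\deg\psi_{j+1}=n_j\deg\psi_j$ for some integers $n_j\ge2$. A monomial
\[
  x^b\psi_0^{b_0}\cdots\psi_k^{b_k}\qquad(b\in\Zi,\ b_j\in\Ni)
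\]
is \emph{reduced} if $b_j<n_j$ for all $j$. For $0\le s<d$, exactly one
reduced monomial $M_s$ has $b=0$ and degree $s$ in $y$. It is monic, so
each $a\in\Ai$ is uniquely a sum $\sum_{s\le\deg a}c_sM_s$ with
$c_s\in\Li$, and the $c_s$ lie in $\Ki[[x]]$ if $a\in\Ki[[x]][y]$.
Developing the $c_s$ in powers of $x$ gives the \emph{expansion} of $a$
in reduced monomials. We put
\[
  r_j:=\psi_{j+1}-\psi_j^{n_j}\qquad(0\le j\le k).
\]
As $\deg r_j<\deg\psi_{j+1}$, the expansion of $r_j$ involves only
$x,\psi_0,\ldots,\psi_j$.

Any polynomial expression in $\psi_0,\ldots,\psi_k$ over $\Li$ can be
brought to its expansion in $\Ai$ by the rules
\begin{equation}\label{eq:rules}
  \psi_j^{n_j}\longrightarrow\psi_{j+1}-r_j\quad(j<k),\qquad
  \psi_k^{n_k}\longrightarrow-r_k,
\end{equation}
with $r_j$ written in expanded form. The process stops, because a rule
replaces a term by finitely many terms having either a smaller degree
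in $y$, or the same degree and fewer factors $\psi_i$.

\paragraph{Weights.} Give $x$ the weight $1$ and $\psi_0,\ldots,\psi_k$
positive rational weights $\gamma_0,\ldots,\gamma_k$. For $a\in\Ai$,
let $w(a)$ be the least weight of a monomial in the expansion of $a$,
with $w(0)=\infty$.

\subsection{The graded algebra of a chain}

\begin{dfn}\label{dfn:chain}
  The weighted sequence $(\psi_0,\ldots,\psi_k)$ is a \emph{chain} if
  the $\psi_j$ are approximate roots of $F$ and
  \[
    w(r_j)=n_j\gamma_j\quad(0\le j\le k),\qquad
    \gamma_{j+1}>n_j\gamma_j\quad(0\le j<k).
  \]
\end{dfn}

The equalities determine the weights one after the other. They say that
\begin{equation}\label{eq:gamma}
  \gamma_j=\min\frac{w(M)}{n_j-i},
\end{equation}
where $M\psi_j^i$ runs over the monomials in the expansion of $r_j$,
with $M$ free of $\psi_j$.

\begin{xmp}\label{xmp:start}
  Let $k=0$ and $\psi_0=\AppRoot(F,d)$. Then $r_0=F-\psi_0^d$ is
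  nonzero since $F$ is square-free, and divisible by $x$ since $F$ is
  Weierstrass. So \eqref{eq:gamma} defines a positive weight, and
  $(\psi_0)$ is a chain.
\end{xmp}

Fix a chain, and let $Y_j$ be an indeterminate of weight $\gamma_j$.
``Homogeneous'' will always refer to these weights. If $w(a)\ge\rho$,
let $[a]_\rho$ be the part of weight $\rho$ of the expansion of $a$,
with each $\psi_j$ replaced by $Y_j$. Define
\[
  R_j:=Y_j^{n_j}+[r_j]_{n_j\gamma_j},\qquad
  \Bi_0:=\Ki[x^{\pm1}],\qquad
  \Bi_{j+1}:=\Bi_j[Y_j]/(R_j),\qquad \Bi:=\Bi_{k+1}.
\]
Each $R_j$ is homogeneous, and monic of degree $n_j$ in $Y_j$. Hence
$\Bi_0\subset\cdots\subset\Bi_{k+1}$ are graded rings, and the reduced
monomials in $x,Y_0,\ldots,Y_k$ form a $\Ki$-basis of $\Bi$. In
particular, every homogeneous element of weight $\rho$ of $\Bi$ is some
$[a]_\rho$, and $[a]_\rho=0$ in $\Bi$ if and only if $w(a)>\rho$.

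\begin{lem}\label{lem:product}
  Let $a,b\in\Ai$ with $w(a)\ge\rho$ and $w(b)\ge\rho'$. Then
  $w(ab)\ge\rho+\rho'$, and $[ab]_{\rho+\rho'}=[a]_\rho\,[b]_{\rho'}$
  in $\Bi$.
\end{lem}

\begin{proof}
  Multiply the two expansions formally. All monomials of the result
  have weight at least $\rho+\rho'$, and the part of weight
  $\rho+\rho'$ is $[a]_\rho[b]_{\rho'}$. By Definition \ref{dfn:chain},
  the difference between the two sides of the $j^{th}$ rule
  \eqref{eq:rules} is $R_j$ plus monomials of weight greater than
  $n_j\gamma_j$. So applying this rule creates no monomial of weight
  less than $\rho+\rho'$, and changes the part of weight $\rho+\rho'$
  by a multiple of $R_j$.
\end{proof}

\section{An irreducibility criterion}\label{sec:criterion}

\subsection{Main results}
We say that $R_j$ is an \emph{$N^{th}$ power} if $R_j=G^N$ in
$\Bi_j[Y_j]$ for some monic homogeneous $G$. The chain is
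\emph{complete} if no $R_j$ is an $N^{th}$ power with $N\ge2$.

\begin{thm}\label{thm:criterion}
  Given a complete chain, $F$ is irreducible if and only if $\Bi$ is a
  domain.
\end{thm}

The next result detects powers without computing in $\Bi_k$, and removes
them by extending the chain.

\begin{prop}\label{prop:refine}
  Let $(\psi_0,\ldots,\psi_k)$ be a chain. Let $n_k=nN$ with $N\ge2$,
  and let $\psi=\AppRoot(F,N)$. Then $R_k$ is an $N^{th}$ power if and
  only if
  \begin{equation}\label{eq:test}
    w(\psi)\ge n\gamma_k\quad\text{and}\quad w(F-\psi^N)>n_k\gamma_k.
  \end{equation}
  In that case, write $R_k=G^N$. Then $n\ge2$, and
  $(\psi_0,\ldots,\psi_k,\psi)$ is a chain whose first weights are
  $\gamma_0,\ldots,\gamma_k$ and whose first relations are
  $R_0,\ldots,R_{k-1},G$.
\end{prop}

\subsection{Proofs of Theorem \ref{thm:criterion} and Proposition
  \ref{prop:refine}}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
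  Suppose that $\Bi$ is a domain. For nonzero $a,b\in\Ai$ we have
  $[a]_{w(a)}[b]_{w(b)}\ne0$, so $ab\ne0$ by Lemma \ref{lem:product}.
  Hence $F$ is irreducible.

  Conversely, suppose that $\Ai$ is a field. We first show that $0$ and
  $1$ are the only idempotents of weight $0$ in $\Bi$. Let $[u]_0$ be
  such an idempotent, so that $h=u^2-u$ satisfies $w(h)>0$. The element
  $\tilde u=u+(1-2u)h$ satisfies
  \[
    w(\tilde u-u)\ge w(h),\qquad
    w(\tilde u^2-\tilde u)=w\big(h^2(4h-3)\big)\ge2w(h).
  \]
  Iterating $u\mapsto\tilde u$ thus gives a sequence whose coordinates
  in the basis $(M_s)$ converge in $\Li$. Its limit $u_\infty$ is an
  idempotent of $\Ai$, hence is $0$ or $1$, and $[u_\infty]_0=[u]_0$.

  We now show by induction on $j$ that all nonzero homogeneous elements
  of $\Bi_j$ are units. This is clear for $j=0$. If it holds for $j$,
  then Euclid's algorithm applies to homogeneous polynomials of
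  $\Bi_j[Y_j]$ and preserves homogeneity. So monic homogeneous
  polynomials have unique factorisation and homogeneous B\'ezout
  relations, exactly as over a field. Suppose that $R_j=GH$ with $G,H$
  monic, homogeneous, coprime and of positive degrees, and write
  $UG+VH=1$. Then $UG$ is an idempotent of weight $0$ of
  $\Bi_{j+1}\subset\Bi$. It equals $0$ modulo $G$ and $1$ modulo $H$, a
  contradiction. Therefore $R_j$ is a power of an irreducible
  polynomial, and it is irreducible because the chain is complete. By
  B\'ezout, all nonzero homogeneous elements of $\Bi_{j+1}$ are units.

  Finally, the components of lowest weight of two nonzero elements of
  $\Bi$ are units, so the product of these elements is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refine}]
  Call \emph{lift} of a monic homogeneous $G\in\Bi_k[Y_k]$ of degree
  $n$ any monic $\phi\in\Li[y]$ of degree $d/N$ with
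  $w(\phi)\ge n\gamma_k$ and $[\phi]_{n\gamma_k}=G$. Writing $G$ in
  reduced monomials shows that lifts exist. For any lift, the
  polynomial $F-\phi^N$ has degree less than $d$ and equals $-\phi^N$
  in $\Ai$. So Lemma \ref{lem:product} gives
  \begin{equation}\label{eq:lift}
    w(F-\phi^N)>n_k\gamma_k\iff G^N=0\text{ in }\Bi
    \iff G^N=R_k\text{ in }\Bi_k[Y_k],
  \end{equation}
  as $G^N$ and $R_k$ are monic of the same degree. Taking $\phi=\psi$,
  we see that \eqref{eq:test} implies that $R_k$ is an $N^{th}$ power.
  From now on, assume that $R_k=G^N$.

  \smallskip\noindent
  $\bullet$ \emph{The approximate root is a lift of $G$.} Choose a lift
  $\phi$ for which $s=\deg(F-\phi^N)$ is minimal, and let $c\in\Li$ be
  the leading coefficient of $F-\phi^N$. Suppose that $s\ge d-d/N$.
  Then $M_s=\psi_k^{n_k-n}M$, with $M$ reduced of degree less than
  $d/N$. As $cM_s$ is part of the expansion of $F-\phi^N$,
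  \eqref{eq:lift} gives $w(cM)>n\gamma_k$. So $\phi+cM/N$ is another
  lift. Its $N^{th}$ power is $\phi^N+cy^s$ plus terms of degree less
  than $s$, which contradicts minimality. Hence $s<d-d/N$, that is,
  $\phi=\psi$. Now \eqref{eq:test} follows from \eqref{eq:lift}.

  \smallskip\noindent
  $\bullet$ \emph{We have $w(\psi-\psi_k^n)=n\gamma_k$ and $n\ge2$.}
  Since $w(r_k)=n_k\gamma_k$, we have $R_k\ne Y_k^{n_k}$. So
  $G\ne Y_k^n$, which is the first claim. Since $\psi_k$ is an
  approximate root, $R_k$ has no term in $Y_k^{n_k-1}$. If $G$ were
  $Y_k+g$ with $g\in\Bi_k$, we would get $Ng=0$, hence $G=Y_k$, which
  we just excluded.

  \smallskip\noindent
  $\bullet$ \emph{The longer sequence is a chain.} Polynomials of degree
  less than $d/N$ have the same expansion for both sequences. So it
  only remains to check that the weight $\gamma_{k+1}$ given by
  \eqref{eq:gamma} exceeds $n\gamma_k$. It is finite, since $F$ is
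  square-free and thus $F\ne\psi^N$. The new expansion of $F-\psi^N$ is
  obtained from the old one by the rules \eqref{eq:rules} of the longer
  sequence. The last rule is never used, as all degrees are less than
  $d$. If we provisionally give $\psi$ the weight $n\gamma_k$, the
  other rules do not lower weights. By \eqref{eq:test}, each monomial
  $M\psi^i$ of the new expansion therefore satisfies
  $w(M)+in\gamma_k>Nn\gamma_k$, that is, $w(M)/(N-i)>n\gamma_k$.
\end{proof}

\section{Complexity. Proof of Theorem \ref{thm:main}}\label{sec:comp}

\subsection{Complexity model}\label{ssec:model}
As in \cite{PW19}, we count arithmetic operations in $\Ki$ (zero tests
included), and $\Ot$ omits logarithmic factors. We use the following
standard deterministic bounds \cite[Chapters 8--11]{GG13}, for inputs of
degree or precision at most $n$.
\begin{itemize}
\item Over a commutative $\Ki$-algebra, $\Ot(n)$ ring operations suffice
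  for a product, a division by a monic polynomial, an expansion in
  powers of a monic polynomial, and the inverse or the $N^{th}$ root of
  a series with constant term $1$ (for $N\le n$ invertible).
\item Over $\Ki$, $\Ot(n)$ operations suffice for an extended gcd and
  for evaluation at $n$ points.
\end{itemize}
In characteristic $0$ or greater than $n$, a monic polynomial of degree
$n$ is recovered from the first $n$ power sums of its roots in $\Ot(n)$
operations (Sch\"onhage, see \cite{BFSS06}).

\subsection{Truncation bounds}

\begin{prop}\label{prop:eta}
  For any chain, the number $\eta:=n_k\gamma_k$ satisfies
  $1\le d\gamma_0\le\eta\le2\delta/d$.
\end{prop}

\begin{proof}
  Formula \eqref{eq:gamma} and $\gamma_0>0$ give
  $\gamma_0\ge1/n_0\ge1/d$. The inequalities
  $\gamma_{j+1}>n_j\gamma_j$ give $\eta\ge d\gamma_0$.

  All monomials of $F=\psi_k^{n_k}+r_k$ have weight at least $\eta$.
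  Differentiating in $y$ replaces a factor $\psi_j$, of weight at most
  $\gamma_k$, by $\partial_y\psi_j\in\Ki[[x]][y]$, of weight at least
  $0$. By Lemma \ref{lem:product},
  $w(\partial_yF)\ge\eta-\gamma_k\ge\eta/2$. Write
  $\partial_yF\cdot M_t=\sum_sc_{st}M_s$ in $\Ai$. The same lemma gives
  \[
    v_x(c_{st})\ge\eta/2+w(M_t)-w(M_s).
  \]
  So each of the $d!$ terms of $\det(c_{st})$ has valuation at least
  $d\eta/2$. Up to sign, this determinant is the discriminant of $F$.
\end{proof}

In particular $d\le2\delta$, so that powers of $\log d$ are absorbed in
$\Ot(\delta)$.

\subsection{Main subroutines}

\paragraph{Computing a complete chain.} We start from Example
\ref{xmp:start} and apply Proposition \ref{prop:refine} as long as
possible. Since $\delta$ is unknown, the precision $\sigma$ is doubled
when needed.

\medskip
\begin{algorithm}[H]
  \TitleOfAlgo{$\Chain(F,\sigma=2)$}
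  \KwOut{The weights $\gamma_j$ and the relations $R_j$ of a complete
    chain.}
  $k\gets0$, $n_0\gets d$, $\psi_0\gets\AppRoot(F,d)$
  \tcp*{work modulo $x^\sigma$}
  \While{$n_k>1$}{
    Expand $F-\psi_k^{n_k}$ and get $\gamma_k$ from \eqref{eq:gamma},
    with $\min\emptyset=\infty$\;
    \lIf{$n_k\gamma_k\ge\sigma$}{\Return $\Chain(F,2\sigma)$}
    $N\gets1$\;
    \While{there is a prime $p$ such that $Np$ divides $n_k$ and passes
      test \eqref{eq:test}}{$N\gets Np$\;}
    $\psi_{k+1}\gets\AppRoot(F,N)$, $n_k\gets n_k/N$, $n_{k+1}\gets N$\;
    $R_k\gets Y_k^{n_k}+[\psi_{k+1}-\psi_k^{n_k}]_{n_k\gamma_k}$,
    $k\gets k+1$\;
  }
  \Return all the pairs $(\gamma_j,R_j)$\;
\end{algorithm}

\begin{prop}\label{prop:chain}
  Algorithm \Chain{} is correct and uses $\Ot(\delta)$ operations over
  $\Ki$.
\end{prop}

\begin{proof}
  First ignore truncation. By Proposition \ref{prop:refine}, each pass
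  of the outer loop starts with a chain, and the inner loop ends with
  $R_k=G^N$, where $R_k$ is not an $(Np)^{th}$ power for any prime $p$.
  So $G$, which becomes the new $R_k$, is not a proper power. If $N=1$,
  then $\psi_{k+1}=F$ and the algorithm stops with a complete chain.
  Otherwise the chain is extended and the degree of its last member at
  least doubles. There are thus at most $\log_2d$ passes, each with
  $\Oc(\log^2d)$ tests.

  All polynomials that we expand lie in $\Ki[[x]][y]$, and working
  modulo $x^\sigma$ loses exactly the monomials divisible by
  $x^\sigma$. Such a monomial contributes a value at least $\sigma$ to
  the minimum $\eta=\min n_kw(M)/(n_k-i)$. So the algorithm restarts if
  and only if the true value of $\eta$ is at least $\sigma$, and
  otherwise $\gamma_k$ is correct. In the latter case the tests
  \eqref{eq:test} and $R_k$ are correct too, as they depend only on
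  monomials of weight at most $\eta<\sigma$.

  By Proposition \ref{prop:eta}, we always have $\sigma\le4\delta/d$,
  so there are $\Oc(\log\delta)$ restarts. An approximate root is one
  root of a series. An expansion consists of $k+1$ rounds of expansions
  in powers of $\psi_k,\ldots,\psi_0$, each round having total degree
  at most $d$. Both tasks, as well as computing $\psi^N$, take $\Ot(d)$
  operations in $\Ki[x]/(x^\sigma)$, hence $\Ot(\delta)$ operations
  over $\Ki$.
\end{proof}

\paragraph{Removing the grading.} To decide whether $\Bi$ is a domain,
we write each $\Bi_j$ as a ring of Laurent polynomials.

\begin{lem}\label{lem:toric}
  Suppose that $\Bi_j=\Ei[t^{\pm1}]$, where $\Ei$ is a finite
  $\Ki$-algebra in weight $0$ and $t$ has weight $1/e$. Write
  $e\gamma_j=m/q$ in lowest terms, and $\beta q-\alpha m=1$ with
  $0\le\alpha<q$.
  \begin{enumerate}[(a)]
  \item If the constant term of $R_j\in\Bi_j[Y_j]$ is not a unit, then
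    $\Bi$ is not a domain.
  \item Otherwise $R_j=t^{m\ell}P(Y_j^q/t^m)$, with $P\in\Ei[Z]$ monic
    of degree $\ell=n_j/q$. Moreover $\Bi_{j+1}=\Ei'[u^{\pm1}]$, where
    $\Ei'=\Ei[Z]/(P)$, the weight of $u$ is $1/(eq)$, and
    \[
      t=Z^\alpha u^q,\qquad Y_j=Z^\beta u^m.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  The constant term is $c$ times a power of $t$, with $c\in\Ei$. If
  $\Bi$ is a domain, then $\Ei$ is a field. Also $c\ne0$, since
  otherwise $R_j=Y_j\cdot(R_j/Y_j)$ would give zero divisors, as
  $n_j\ge2$. This proves (a).

  Now let $c$ be a unit. Each monomial $t^iY_j^h$ of $R_j$ satisfies
  $qi=m(n_j-h)$, and $h=0$ occurs. So $q$ divides $n_j$ and every $h$,
  which gives $P$. As $P(0)=c$, the elements $Y_j\in\Bi_{j+1}$ and
  $Z\in\Ei'$ are units. The displayed substitution has inverse
  $Z=Y_j^qt^{-m}$, $u=t^\beta Y_j^{-\alpha}$. It therefore identifies
  $\Bi_{j+1}=\Ei[t^{\pm1},Y_j^{\pm1}]/(R_j)$ with
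  $\Ei[Z^{\pm1},u^{\pm1}]/(P)=\Ei'[u^{\pm1}]$.
\end{proof}

\paragraph{Computing primitive elements.} To keep arithmetic in $\Ei$
fast, we represent it with a single generator. We can afford quadratic
time, which is enough to try all candidates.

\begin{prop}\label{prop:prim}
  Let $\Ei=\Ki[T]/(Q)$ with $Q$ monic and square-free, let $P\in\Ei[Z]$
  be monic, and suppose that $\Ei'=\Ei[Z]/(P)$ has dimension $f\le d$.
  With $\Ot(f^2)$ operations over $\Ki$, a deterministic algorithm
  \Primitive{} either finds that $\Ei'$ is not a field, or returns a
  monic square-free $\chi\in\Ki[W]$ and the images of $T$ and $Z$ under
  an isomorphism $\Ei'\simeq\Ki[W]/(\chi)$.
\end{prop}

\begin{proof}
  Let $(\xi_i,\zeta_i)_{1\le i\le f}$ be the solutions of $Q=P=0$ over
  $\overline{\Ki}$, repeated according to multiplicity. The
  characteristic polynomial of $Z+cT\in\Ei'$ is
  $\chi_c=\prod_i(W-\zeta_i-c\xi_i)$. We try the values
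  $c=0,\ldots,f-1$, which are distinct in $\Ki$. If $\Ei'$ is a field,
  it is separable over $\Ki$ since $f\le d$, so the solutions are
  distinct. Then $\zeta_1+c\xi_1$ is a simple root of $\chi_c$ for all
  but at most $f-1$ values of $c$. When it is, $\chi_c$ is square-free,
  being a power of a separable minimal polynomial. So if none of our
  $\chi_c$ is square-free, $\Ei'$ is not a field.

  To compute the $\chi_c$, we first compute
  $\tau_{g,h}=\sum_i\xi_i^g\zeta_i^h$ for $0\le g,h\le f$. Expanding
  $P'/P$ at $Z=\infty$ gives the power sums $s_0,\ldots,s_f\in\Ei$ of
  $P$. Then $\tau_{g,h}$ is the coefficient of $T^{-g-1}$ in the
  expansion of $s_h(T)\,Q'/Q$ at $T=\infty$. For each $n\le f$, we
  evaluate the polynomial in $c$
  \[
    \sum_i(\zeta_i+c\xi_i)^n=\sum_g\binom ng\tau_{g,n-g}\,c^g
  \]
  at $c=0,\ldots,f-1$. We recover each $\chi_c$ from these power sums
  and compute $\gcd(\chi_c,\chi_c')$. Each of these steps costs
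  $\Ot(f^2)$ in total.

  Suppose that $\chi=\chi_c$ is square-free, with roots
  $\theta_i=\zeta_i+c\xi_i$. Then $\chi$ is the minimal polynomial of
  $Z+cT$, so $W\mapsto Z+cT$ is an isomorphism
  $\Ki[W]/(\chi)\to\Ei'$. The polynomial
  $S=\sum_i\xi_i\,\chi/(W-\theta_i)$ satisfies
  $S(\theta_i)=\xi_i\chi'(\theta_i)$. Hence $T=S/\chi'$ and $Z=W-cT$
  modulo $\chi$. Finally, $S$ is the polynomial part of
  \[
    \chi(W)\sum_{n<f}W^{-n-1}\sum_g\binom ng\tau_{g+1,n-g}\,c^g,
  \]
  which is computed with $\Oc(f^2)$ operations.
\end{proof}

\subsection{The main algorithm. Proof of Theorem \ref{thm:main}}

Put $Y_{-1}=x$ and $\gamma_{-1}=1$. At the start of pass $j$, the
algorithm below holds $Q$, $e$ and elements $\lambda_i\in\Ei$ such that
\begin{equation}\label{eq:inv}
  \Bi_j=\Ei[t^{\pm1}],\qquad \Ei=\Ki[T]/(Q),\qquad
  Y_i=\lambda_i\,t^{e\gamma_i}\quad(-1\le i<j),
\end{equation}
where $t$ has weight $1/e$ and the $e\gamma_i$ are integers.

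\medskip
\begin{algorithm}[H]
  \TitleOfAlgo{$\Irr(F)$}
  \KwOut{\True{} if $F$ is irreducible in $\Ki[[x]][y]$, \False{} if not.}
  $(\gamma_j,R_j)_{0\le j\le k}\gets\Chain(F)$\;
  $Q\gets T$, $e\gets1$, $\lambda_{-1}\gets1$\;
  \For{$j=0,\ldots,k$}{
    $H(Y)\gets R_j(\lambda_{-1},\ldots,\lambda_{j-1},Y)\in\Ei[Y]$\;
    \lIf{$H(0)$ is not a unit of $\Ei$}{\Return \False}
    Take $m,q,\alpha,\beta$ as in Lemma \ref{lem:toric}, and $P$ such
    that $P(Y^q)=H(Y)$\;
    \lIf{$\Primitive(Q,P)$ finds that $\Ei'$ is not a field}{\Return \False}
    $Q\gets\chi(T)$; map $Z$ and the $\lambda_i$ to the new
    $\Ei=\Ki[T]/(Q)$\;
    $\lambda_i\gets\lambda_iZ^{\alpha e\gamma_i}$ for $i<j$, then
    $\lambda_j\gets Z^\beta$ and $e\gets eq$\;
  }
  \Return \True{} if $Q$ is irreducible over $\Ki$, \False{} if not\;
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Property \eqref{eq:inv} holds for $j=0$ with $t=x$. The polynomial
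  $H$ is $R_j$ evaluated at $t=1$, so each pass preserves
  \eqref{eq:inv} by Lemma \ref{lem:toric}(b). If the algorithm stops
  inside the loop, then $\Bi$ is not a domain, either by Lemma
  \ref{lem:toric}(a) or because it contains a finite $\Ki$-algebra
  $\Ei'$ which is not a field. Otherwise $\Bi=\Ei[t^{\pm1}]$, which is
  a domain if and only if $Q$ is irreducible. By Theorem
  \ref{thm:criterion}, the answer is correct.

  The call to \Chain{} costs $\Ot(\delta)$. Pass $j$ multiplies $e$ by
  $q$ and $\dim\Ei$ by $n_j/q$, so that $e\dim\Ei\le d$ throughout.
  From the first update on, $e\gamma_0$ is a positive integer, whence
  $d/e\le d\gamma_0$. By Proposition \ref{prop:eta}, the dimension $f$
  of any algebra $\Ei$ or $\Ei'$ that we meet thus satisfies $f\le d$
  and $f\le d\gamma_0\le2\delta/d$. In particular $\deg Q\le d$, and
  \[
    f^2\le df\le2\delta.
  \]
  The polynomial $R_j$ has at most $d+1$ monomials, since homogeneity
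  determines the exponent of $x$ from the others. All exponents in
  $R_j$ and in the update of the $\lambda_i$ lie between $0$ and
  $d\eta\le2\delta$. With binary powering, computing $H$ and updating
  the $\lambda_i$ take $\Oc(d\log d\,\log(2\delta))$ operations in
  $\Ei$, each of cost $\Ot(f)$. The unit test is one gcd. The call to
  \Primitive{} costs $\Ot(f^2)$, and so does mapping each $\lambda_i$
  by Horner's rule. As $k+1\le\log_2d$, the total is $\Ot(\delta)$,
  plus the irreducibility test of $Q$.
\end{proof}

\begin{xmp}
  Let $F=((y^2-x^3)^2+4x^8)^2+\kappa\,x^{14}(y^2-x^3)$ with
  $\kappa\in\Qi^\times$. Algorithm \Chain{} starts with $\psi_0=y$ and
  meets the power $(Y_0^2-x^3)^4$. It appends $\psi_1=y^2-x^3$ and
  meets $(Y_1^2+4x^8)^2$. It appends $\psi_2=\psi_1^2+4x^8$ and stops,
  with weights $(3/2,4,9)$ and
  \[
    R_0=Y_0^2-x^3,\qquad R_1=Y_1^2+4x^8,\qquad
    R_2=Y_2^2+\kappa\,x^{14}Y_1.
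  \]
  The successive polynomials $P$ are $Z-1$, $Z^2+4$ and $Z^2+\kappa z$,
  where $z^2=-4$. We end with $e=2$ and $Q=T^4+4\kappa^2$. So $F$ is
  irreducible in $\Qi[[x]][y]$ for $\kappa=2$. It is reducible for
  $\kappa=1$, since $T^4+4=(T^2+2T+2)(T^2-2T+2)$.\footnote{The case
    $\kappa=1$ is Example 4 in the arXiv version of \cite{PW19}, where
    it is reported as irreducible. The last boundary polynomial there
    should contain $x^4$ in place of $x$. With this correction the two
    tests agree.}
\end{xmp}

\subsection{Further comments}\label{ssec:comments}

\paragraph{Invariants of an irreducible polynomial.} If $F$ is
irreducible, then $\Bi=\Ei[t^{\pm1}]$ is a domain. By Lemma
\ref{lem:product}, $w$ is then a valuation on $\Ai$, hence the unique
extension of $v_x$. Its value group is $\frac1e\Zi$ and its residue
field is $\Ei$. So the ramification index is $e$, the residual degree is
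$\deg Q$, and $\delta=d\,w(\partial_yF)$. To get $w(\partial_yF)$, we
compute the $\psi_j$ and expand $\partial_yF$ modulo $x^\sigma$,
doubling $\sigma$ until a monomial of weight less than $\sigma$ appears.
This costs $\Ot(\delta)$ again.

\paragraph{Absolute irreducibility.} Up to its last line, the algorithm
runs identically over $\Ki$ and over $\overline{\Ki}$. Hence $F$ is
irreducible in $\overline{\Ki}[[x]][y]$ if and only if that line is
reached with $\deg Q=1$. No univariate test is needed in this case.

\begin{thebibliography}{99}

\bibitem{Ab89} S.~S. Abhyankar. Irreducibility criterion for germs of
  analytic functions of two complex variables. \emph{Adv. Math.},
  74:190--257, 1989.

\bibitem{AGNPRW} M.~Alberich-Carrami\~nana, J.~Gu\`ardia, E.~Nart,
  A.~Poteaux, J.~Ro\'e and M.~Weimann. Polynomial factorization over
  henselian fields. arXiv:2207.02139.

\bibitem{BFSS06} A.~Bostan, P.~Flajolet, B.~Salvy and \'E.~Schost. Fast
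  computation of special resultants. \emph{J. Symbolic Comput.},
  41:1--29, 2006.

\bibitem{Du89} D.~Duval. Rational Puiseux expansions. \emph{Compositio
    Math.}, 70:119--154, 1989.

\bibitem{GG13} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer
    Algebra}. Cambridge University Press, 3rd edition, 2013.

\bibitem{GMN12} J.~Gu\`ardia, J.~Montes and E.~Nart. Newton polygons of
  higher order in algebraic number theory. \emph{Trans. Amer. Math.
    Soc.}, 364:361--416, 2012.

\bibitem{HL19} J.~van der Hoeven and G.~Lecerf. Accelerated tower
  arithmetic. \emph{J. Complexity}, 55, 2019.

\bibitem{Ma36} S.~MacLane. A construction for absolute values in
  polynomial rings. \emph{Trans. Amer. Math. Soc.}, 40:363--395, 1936.

\bibitem{Po03} P.~Popescu-Pampu. Approximate roots. In \emph{Valuation
    Theory and its Applications II}, Fields Inst. Commun. 33, pages
  285--321. Amer. Math. Soc., 2003.

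\bibitem{PW19} A.~Poteaux and M.~Weimann. A quasi-linear irreducibility
  test in $\Ki[[x]][y]$. arXiv:1911.03551, 2019. Journal version in
  \emph{Computational Complexity}; we refer to the arXiv version.

\bibitem{PW21} A.~Poteaux and M.~Weimann. Computing Puiseux series: a
  fast divide and conquer algorithm. \emph{Ann. H. Lebesgue},
  4:1061--1102, 2021.

\bibitem{PW22} A.~Poteaux and M.~Weimann. Local polynomial
  factorisation: improving the Montes algorithm. In \emph{Proc. ISSAC
    2022}. ACM, 2022. Also arXiv:2607.02153.

\bibitem{Ro99} F.~Rouillier. Solving zero-dimensional systems through
  the rational univariate representation. \emph{Appl. Algebra Engrg.
    Comm. Comput.}, 9:433--461, 1999.

\bibitem{Sh10} T.~Shibuta. Irreducibility criterion for algebroid
  curves. arXiv:1009.2420.

\bibitem{Te14} B.~Teissier. Overweight deformations of affine toric
  varieties and local uniformization. arXiv:1401.5204.

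\end{thebibliography}

\end{document}
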